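\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\BD}{\mathbb D}
\newcommand{\D}{\mathscr D}
\newcommand{\LL}{\mathscr L}
\newcommand{\CO}{\mathcal O}
\newcommand{\CK}{\mathcal K}
\newcommand{\CV}{\mathcal V}
\newcommand{\CM}{\mathcal M}
\newcommand{\CB}{\mathcal B}
\newcommand{\CF}{\mathcal F}
\newcommand{\g}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\op}{\mathrm{op}}
\newcommand{\vi}{\textup{\textsf{(i)}}\ }
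\newcommand{\vii}{\textup{\textsf{(ii)}}\ }
\newcommand{\viii}{\textup{\textsf{(iii)}}\ }
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\centerline{\Large\textbf{On $\D/\D\g$ as a direct image}}
\vskip 7mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\hskip 12mm\parbox[t]{135mm}{\footnotesize{\sc Abstract}.\
Let a connected linear algebraic group $G$ act on a smooth variety $X$, and let
$(\D,G)$ be a Harish-Chandra pair. Finkelberg and Ginzburg showed, under several
hypotheses, that large twists of $\D/\D\g$ are direct images from the open orbit.
We give a necessary and sufficient condition, valid for every twist, for $\D/\D\g$
to be a $*$- or a $!$-direct image from the complement of an invariant hypersurface.
We assume only that the moment map is flat. The condition concerns the isotropy
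groups on the hypersurface and some explicit residues.
For an arbitrary action and an arbitrary invariant open set, we prove a sufficient
condition in the form of a weight inequality. It yields the result of Finkelberg and
Ginzburg, with explicit bounds, for any group, any dimension and any number of orbits.
We apply these results to spherical varieties and to $\CB\times\CB\times\PP^{n-1}$.}

\bigskip
\centerline{\sf Table of Contents}
\smallskip

\hskip 30mm{\footnotesize\parbox[t]{110mm}{
1.\quad{\tt Introduction}\newline
2.\quad{\tt Two results on equivariant $D$-modules}\newline
3.\quad{\tt Hyperbolic restriction}\newline
4.\quad{\tt Flat moment maps}\newline
5.\quad{\tt Spherical varieties and triples of flags}}}

\section{Introduction}

\subsection{}
Let $G$ be a connected linear algebraic group with Lie algebra $\g$, acting on a smooth
connected complex variety $X$, and let $(\D,G)$ be a Harish-Chandra pair on $X$. Let
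$j:U\hookrightarrow X$ be a $G$-stable open subset with complement $Y$. We ask when
$\D/\D\g$ is recovered from its restriction to $U$ by one of the functors $j_*$, $j_!$.

Finkelberg and Ginzburg \cite[Theorem 2.3.1(ii)]{FG} consider the following situation.
The group $G$ is reductive, $\dim X=\dim G$, there are finitely many orbits, $\D$ is
locally trivial, and $U$ is the open orbit. The set $Y$ is the zero locus of an invariant
section of an equivariant line bundle $\LL$, and
\begin{equation}\label{match}
\text{the isotropy Lie algebra $\g_x$ acts nontrivially on the fiber $\LL_x$}
\end{equation}
for all $x\in Y$. They prove that $\D_k/\D_k\g$, where $\D_k$ is the twist of $\D$ by
$\LL^k$, is a $*$-direct image for $k\ll0$ and a $!$-direct image for $k\gg0$. No bound on
$k$ is given. The problem of finding sharp bounds in their main example is raised in
\cite[Remark 5.5.2]{FG}.

Our main result, Theorem \ref{exact}, is a \emph{necessary and sufficient} condition for
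each individual twist. It applies to any invariant hypersurface $Y$ whenever the moment
map $T^*X\to\g^*$ is flat, as it is in the situation above. The group need not be
reductive, there need not be an open orbit, and the module may be irregular or
non-holonomic. Condition \eqref{match} is not assumed: the theorem shows that it is
necessary at the points where the twist is integral. Beyond that, one only has to compute
the residue of an explicit rational function at certain points whose isotropy group has
rank one.

Without flatness there is no criterion of this kind, see Remark \ref{bol}. Our second
result, Theorem \ref{general}, is a sufficient condition that applies to \emph{any} action
and \emph{any} invariant open set. It shows that the conclusion of \cite{FG} follows from
\eqref{match} alone, with explicit bounds on $k$ (Corollary \ref{asymp}).

In the last section we show that \eqref{match} always holds on a smooth spherical variety,
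a case suggested in \cite[\S2.3]{FG}. We then find all twists for which $\D/\D\g$ is a
direct image on $\CB\times\CB\times\PP^{n-1}$, where $\CB$ is the flag variety of $SL_n$.
This gives an explicit range of parameters in which the geometric construction of the
mirabolic Harish-Chandra $\D$-module is valid.

\subsection{Earlier work}
For a free divisor, the analogue of our question is the twisted logarithmic comparison
theorem. It was proved for large twists and divisors of linear Jacobian type in \cite{CN}.
Its relation to the roots of the $b$-function is studied in \cite{N}, \cite{BS}, and its
relation to strong Euler homogeneity, the counterpart of \eqref{match}, in \cite{N},
\cite{V}. For free arrangements the roots are known explicitly, see \cite{GWX} and the
references there. For affine toric varieties the exact range for the $*$-direct image is
due to Schulze and Walther \cite{SW}. Cones over flag varieties are treated in
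\cite{GRSSW}, \cite{GRSW}, and the complex $\CK(E)$ used below is studied in \cite{GS}.
Scher \cite{Sc} computed a functional equation for the invariant sections on
$\CB\times\CB\times\PP^{n-1}$. Our proofs do not use it.

Our main tool is a version of hyperbolic restriction \cite{Br}. The weight estimate in
\S\ref{pfgen} is of the kind used for Kirwan--Ness strata by Teleman \cite{Te} and by
McGerty and Nevins \cite{MN}. In \S\ref{generic} we adapt Bernstein's proof of the
existence of the $b$-function \cite{Be}.

\section{Two results on equivariant $D$-modules}

\subsection{}
Let $\D$ be any sheaf of twisted differential operators (TDO) on $X$, and let $(\D,G)$ be a
Harish-Chandra pair \cite[\S1.8.3]{BB}. So $G$ acts on $\D$, and there is an equivariant
Lie algebra map $\g\to\D$, $u\mapsto\vec u$, such that $[\vec u,-]$ is the differential of
the action. Subtracting a character $\psi$ of $\g$ from this map gives another
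Harish-Chandra pair. Hence the modules $\D/\D\g^\psi$ of \cite{FG} need no separate
treatment.

We use the standard local theory of $\D$-modules \cite{HTT}, \cite{Ka}, which applies to
any TDO. We write $SS(M)$ for the characteristic variety, $\mu:T^*X\to\g^*$ for the moment
map, and $C|_Z$ for the \emph{derived} $\CO$-module restriction of a complex $C$ to a
smooth subvariety $Z$.

Let $G_x$ be the isotropy group of $x\in X$, with identity component $G_x^\circ$. For
$u\in\g_x$ there is a unique scalar $\chi_x(u)$ such that
$\vec u-\chi_x(u)\in\mathfrak m_x\D$, where $\mathfrak m_x$ is the ideal of $x$. This
defines a character $\chi_x$ of $\g_x$. If $\D$ is the sheaf of differential operators in
an equivariant line bundle, then $\chi_x$ is the action in the fiber. We call $x$
\emph{integral} if $\chi_x$ is the differential of a character of $G_x^\circ$. When
$G_x^\circ$ is unipotent (possibly trivial), this means that $\chi_x=0$.

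A cocharacter $\gamma:\C^\times\to G$ is identified with $d\gamma(1)\in\g$. A superscript
$\gamma$ denotes fixed points.

\subsection{}\label{setup}
Let $E$ be a $G$-equivariant coherent $\CO_X$-module, or a bounded complex of such. The Lie
algebra $\g$ acts on $\D\otimes_{\CO}E$ on the right by
$(P\otimes e)u=P\vec u\otimes e-P\otimes ue$. Let
$$\CK(E)=\D\otimes_\CO E\otimes\Lambda^\bullet\g$$
be the Chevalley--Eilenberg complex of this action, and let $\CV(E)$ be its zeroth
homology. Thus $\CV(\CO_X)=\D/\D\g$. If $E$ is a vector bundle, then $\gr\CK(E)$ is the
Koszul complex of $\mu$ tensored with $E$. So the homology of $\CK(E)$ has characteristic
variety in $\mu^{-1}(0)$, and if $\mu$ is flat then $\CK(E)$ is a resolution of $\CV(E)$.

A complex $C$ is a \emph{$*$-extension} if $C\to Rj_*j^*C$ is an isomorphism. A coherent
complex $C$ is a \emph{$!$-extension} if $\BD C=R\mathscr Hom_\D(C,\D)$ is a $*$-extension.
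For holonomic $j^*C$, this says that $j_!j^*C\to C$ is an isomorphism. If $C$ is a
$!$-extension and $M$ is supported on $Y$, the projection formula gives
\begin{equation}\label{hom}
R\mathscr Hom_\D(C,M)=\BD C\otimes^L_\D M=0.
\end{equation}

When $Y$ is a hypersurface, we fix an equivariant line bundle $\LL$ and an invariant
section $s$ with $s^{-1}(0)=Y$. For instance, one may take $\LL=\CO_X(Y)$. Write $\ell_x$
for the character of $\g_x$ on $\LL_x$, so that \eqref{match} reads $\ell_x\ne0$. In the
notation of \cite{FG}, where $s$ has weight $\phi$, one has
$\ell_x=\chi_{\LL,x}-\phi|_{\g_x}$. For $\D_k=\LL^k\otimes\D\otimes\LL^{-k}$ we have
$$\D_k/\D_k\g=\LL^k\otimes\CV(\LL^{-k}).$$
Since $j$ is now affine, $\CV(E)$ is a $*$-extension whenever $\CK(E)$ is. The same holds
for $!$-extensions if $U$ consists of finitely many orbits, since $j_!$ is exact on
holonomic modules.

\subsection{}
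Let $Y$ be a hypersurface and $E$ an equivariant vector bundle. For an integral point $x$
and a cocharacter $\gamma$ of $G_x$, define a rational $1$-form
\begin{equation}\label{form}
R_{x,\gamma}=q^{-\chi_x(\gamma)}\,\Tr(\gamma(q),E_x)\,
\frac{\prod_a(1-q^a)}{\prod_w(1-q^w)}\,\frac{dq}{q}.
\end{equation}
Here $a$, resp.\ $w$, runs with multiplicities over the nonzero weights of $\gamma$ in
$\g$, resp.\ in $T_xX$.

Call $x\in Y$ \emph{critical} if it is integral and $G_x$ has an injective cocharacter
$\gamma$ with
$$\g_x^\gamma=\C\gamma\qquad\text{and}\qquad\ell_x(\gamma)>0.$$
The image of such a $\gamma$ is a maximal torus of $G_x$, so $\gamma$ is unique up to
conjugacy. We put $R_x=R_{x,\gamma}$.

\begin{theorem}\label{exact}
Assume that $\mu$ is flat. Let $Y$ be a $G$-stable hypersurface and $E\neq0$ an equivariant
vector bundle. Consider the condition
\begin{equation}\label{torus}
\text{there is no integral point $x\in Y$ such that $G_x^\circ$ is unipotent.}
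\end{equation}

\vi $\CV(E)$ is a $*$-extension if and only if \eqref{torus} holds and $\Res_{q=0}R_x=0$
for every critical point $x$.

\vii $\CV(E)$ is a $!$-extension if and only if \eqref{torus} holds and
$\Res_{q=\infty}R_x=0$ for every critical point $x$.

\viii Condition \eqref{torus} holds if and only if $\ell_x\ne0$ at every integral point
$x\in Y$.
\end{theorem}

The map $\mu$ is flat if $\dim X=\dim G$ and there are finitely many orbits
\cite[\S2.4]{FG}. Taking $E=\LL^{-k}$, we obtain the exact set of $k$ for which each
isomorphism of \cite[Theorem 2.3.1(ii)]{FG} holds.

\begin{example}
Let $X=\C^2$, with coordinates $y,z$, and $Y=\{y=0\}$. For $b\in\C$, the operators
$b-2y\partial_y-z\partial_z$ and $y\partial_z-2z$ define a Harish-Chandra pair for
$\mathbb G_m\ltimes\mathbb G_a$. They annihilate $y^{b/2}e^{z^2/y}$. Condition
\eqref{match} fails on $Y\smallsetminus\{0\}$, but these points are not integral. The origin
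is critical, with $R_0=-q^{-b-1}(1-q^2)^{-1}dq/q$. So $\D/\D\g$ is a $*$-extension exactly
when $b\ne-1,1,3,\ldots$, and a $!$-extension exactly when $b\neq-3,-5,\ldots$.
\end{example}

\begin{remark}\label{bol}
If $\mu$ is not flat, the data $(G_x,T_xX,\chi_x,E_x)$, $x\in Y$, do not determine the
answer, even when there are two orbits and $\dim G=\dim X+1$. Let $SL_2$ act on
$\PP^1\times\PP^1$, let $Y$ be the diagonal, and let $\D$ be untwisted. The bundles $\CO$
and $\CO(1,-1)$ are equivariantly isomorphic on $Y$. The module $\CV(\CO)$ is not a
$*$-extension, since its image in $j_*\CO_U$ is $\CO_X$. On the other hand,
$\CV(\CO(1,-1))$ is zero, hence a $*$-extension. Indeed, it is a twist of $\D'/\D'\g$,
where $\D'$ acts in $\CO(-1,1)$. The Casimir operators of the two factors agree on the
generator of this module, and they are different scalars in $\D'$.
\end{remark}

\subsection{}
Now let the action and the invariant open set $U$ be arbitrary, and let $E$ be an
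equivariant coherent sheaf. For a cocharacter $\gamma$ of $G_x$ put, in the notation of
\eqref{form},
$$\eta_x(\gamma)=\sum_{w>0}w-\sum_{a>0}a .$$
If $x$ is integral, we call $\gamma$ \emph{$E$-dominant} provided that
\begin{equation}\label{dom}
\chi_x(\gamma)+\eta_x(\gamma)>e\quad\text{for every weight $e$ of $\gamma$ in the homology of }E|_x .
\end{equation}

\begin{theorem}\label{general}
\vi Suppose that every integral point $x\in Y$ has an $E$-dominant cocharacter $\gamma$
such that $x$ is not of the form $\lim_{q\to0}\gamma(q)y$ with $y\in U$. Then $\CK(E)$ is a
$*$-extension.

\vii If the same condition holds with $q\to\infty$ in place of $q\to0$, then $\CK(E)$ is a
$!$-extension.
\end{theorem}

The weights of $\gamma$ normal to the orbit are allowed to have both signs.

Let $Y=s^{-1}(0)$. If $x=\lim_{q\to0}\gamma(q)y$ with $x\in Y$ and $y\in U$, then the order
of vanishing of $s$ along this curve equals $\ell_x(\gamma)$, so $\ell_x(\gamma)>0$. Hence
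$\CK(\LL^{-k})$ is a $*$-extension, resp.\ a $!$-extension, as soon as every integral
$x\in Y$ has a cocharacter $\gamma$ with
\begin{equation}\label{bound}
\chi_x(\gamma)+k\,\ell_x(\gamma)+\eta_x(\gamma)>0\qquad\text{and}\qquad
\ell_x(\gamma)\le0,\quad\text{resp.}\quad\ell_x(\gamma)\ge0 .
\end{equation}

\begin{corollary}\label{asymp}
For any action and any invariant hypersurface $Y$, the following are equivalent:

\vi $\ell_x\ne0$ at every integral point $x\in Y$;

\vii for every $E$, the complex $\CK(E\otimes\LL^{-k})$ is a $*$-extension for $k\ll0$;

\viii for every $E$, the complex $\CK(E\otimes\LL^{-k})$ is a $!$-extension for $k\gg0$.
\end{corollary}

\begin{example}
Let $GL_m$ act on $m\times m$ matrices by left multiplication, let $Y=\{\det=0\}$, and let
$\D$ be untwisted. For $m>1$ there are infinitely many orbits. At a matrix of rank $r<m$,
let $\gamma$ fix its image and dilate a complement. Then $\ell_x(\gamma)=m-r$,
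$\eta_x(\gamma)=(m-r)^2$ and $\eta_x(\gamma^{-1})=-r(m-r)$. By \eqref{bound},
$\D_k/\D_k\g$ is a $!$-extension for $k\ge0$ and a $*$-extension for $k\le-m$. Both bounds
are sharp, since the $b$-function of $\det$ has roots $-1,\ldots,-m$.
\end{example}

\subsection{First reductions}\label{red}
The variety $X$ is covered by $G$-stable quasi-projective open sets \cite{Su}. On such a
set, any equivariant coherent sheaf has a finite resolution by equivariant vector bundles
\cite[\S5.1]{CG}. Being an extension is a local property. So in Theorem \ref{general} we
may replace $E$ by a bounded complex of equivariant vector bundles, and we prove the
theorem for all such complexes.

The map $u\mapsto-\vec u$ makes $(\D^\op,G)$ a Harish-Chandra pair, with
$\chi_x^\op=-\chi_x-\Tr(-,T_xX)$. It has the same integral points as $(\D,G)$. Poincar\'e
duality for Lie algebra homology gives
$$\BD\CK(E)\cong\CK^\op(E')[-\dim G],\qquad E'=E^*\otimes\det\g^* .$$
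Since $\eta_x(\gamma)-\eta_x(\gamma^{-1})=\Tr(\gamma,T_xX)-\Tr(\gamma,\g)$, a cocharacter
$\gamma$ is $E$-dominant for $\D$ if and only if $\gamma^{-1}$ is $E'$-dominant for
$\D^\op$. Similarly, the form \eqref{form} for $(\D^\op,E')$ is obtained, up to sign, from
the one for $(\D,E)$ by the substitution $q\mapsto q^{-1}$. Therefore, \emph{in both
theorems part \textup{(ii)} is equivalent to part \textup{(i)} for $\D^\op$}.

\begin{lemma}\label{elem}
\vi If $\CK(E)|_x\ne0$, then $x$ is integral.

\vii Let the orbit $O=Gx$ be closed, with normal bundle $\mathcal N$, and let $E$ be a
sheaf. Suppose that the $G_x^\circ$-module $E/\mathfrak m_xE$ has a one-dimensional
quotient on which $\g_x$ acts by $\chi_x+\Tr(-,\mathcal N_x)$. Then $\CV(E)$ has a nonzero
quotient supported on $O$.
\end{lemma}

\begin{proof}
(i) The complex $\CK(E)|_x$ is the Chevalley--Eilenberg complex of
$(\D/\mathfrak m_x\D)\otimes E$, and $G_x$ acts on it algebraically. Let $u\in\g_x$. Since
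$P\vec u=\vec uP-[\vec u,P]$, the right action of $u$ on this complex is $\chi_x(u)$ minus
the differential of the $G_x$-action. By Cartan's formula, the right action is homotopic to
zero. So $\g_x$ acts by $\chi_x$ on the homology, which is an algebraic $G_x$-module.

(ii) The point $x$ is integral. Let $\CF$ be the equivariant bundle on $O$ induced from the
character of $G_x^\circ$ with differential $\chi_x$. It is a module over the pull-back of
the TDO $\D$ to $O$, in which $\vec u$ acts by the Lie derivative. Its direct image $M$ is
an equivariant $\D$-module containing $\CF\otimes\det\mathcal N$ as an equivariant
$\CO$-submodule. Frobenius reciprocity gives a nonzero equivariant map
$E\to\CF\otimes\det\mathcal N$, hence a nonzero map $\CV(E)\to M$.
\end{proof}

\section{Hyperbolic restriction}

\subsection{General points of the support}
Let $M$ be a coherent $\D$-module and $x\in\supp M$. The \emph{defect} of $M$ at $x$ is
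$\dim SS(M)-\dim X$, computed in a small neighborhood of $x$. It is preserved by direct
images under closed imbeddings.

\begin{lemma}\label{gen}
Let $M\ne0$ be the union of coherent submodules $M_1\subset M_2\subset\cdots$ with
$G$-stable supports. Let $S$ have maximal dimension among the irreducible components of
these supports. There is a smooth point $x$ of $S$ with the following properties.

\vi Each $\supp M_i$ is contained in $S$ near $x$. The orbit $Gx$ has maximal dimension in
$S$, and $T_xS=\g x+(T_xS)^\gamma$ for every cocharacter $\gamma$ of $G_x$.

\vii The complex $M|_x$ is nonzero and is concentrated in degree $-\codim S$.

\viii Let $\Sigma\subset S$ be a smooth subvariety through $x$ with
$T_xS=\g x\oplus T_x\Sigma$. Let $M'$ be a coherent module with support $S$ near $x$, such
that $SS(M')$ is a $G$-stable subset of $\mu^{-1}(0)$. Then, near $x$, the complex
$M'|_\Sigma$ is a single coherent module in degree $-\codim S$, and it has the same defect
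at $x$ as $M'$.
\end{lemma}

\begin{proof}
We choose $x$ outside a countable union of proper closed subsets of $S$. This ensures the
first two assertions of (i). There are countably many conjugacy classes of cocharacters of
$G$. For a representative $\gamma$ of each class, we exclude the critical values of the
action map $G\times(S^{\rm reg})^\gamma\to S^{\rm reg}$. This gives the last assertion
of (i).

By Kashiwara's equivalence, the modules $M_1$ and $M_{i+1}/M_i$ are, near $x$, direct
images of coherent modules on $S$. A coherent $\D$-module is projective over $\CO$ on a
dense open set \cite[Lemma 3.3.2]{HTT}. So we may assume that all these modules have free
stalks over $\CO_{S,x}$. This gives (ii).

For (iii), write $M'$ near $x$ as the direct image of a module $M''$ on $S$. The variety
$SS(M'')$ annihilates the tangent spaces to the orbits. Hence $\Sigma$ is
non-characteristic near $x$, and the part of $SS(M'')$ lying over $\Sigma$ imbeds in
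$T^*\Sigma$. By \cite[Theorem 4.7]{Ka}, $M''|_\Sigma$ is a coherent module with this
characteristic variety. Finally, $SS(M'')$ is $G$-stable and $G\times\Sigma\to S$ is
smooth near $G\times\{x\}$. So the part over $\Sigma$ has codimension $\dim S-\dim\Sigma$
in $SS(M'')$.
\end{proof}

\subsection{The functor $\Phi$}\label{Phi}
Fix $x\in X$ and a cocharacter $\gamma$ of $G_x$. Choose a $\gamma$-stable decomposition
$$T_xX=\g x\oplus N^+\oplus N^0\oplus N^-,$$
where the superscript gives the sign of the weights. Let $N'$ be either $0$ or $N^0$. Both
choices will be used.

Let $X'$ be a $\gamma$-stable affine neighborhood of $x$ \cite{Su}. Choose a weight basis of
$T_xX$ adapted to the decomposition, with weights $w_i$. Choose functions
$z_i\in\CO(X')$ of weights $-w_i$, vanishing at $x$, whose differentials form the dual
basis. Write $z^+$ for the functions that correspond to $N^+$. Let $A\subset X'$ be the
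zero locus of the $z_i$ that do not correspond to $N^+\oplus N'$, let $I_A$ be its ideal,
and put $F=A^\gamma$.

A closed $\gamma$-stable subset of $X'$ that misses $x$ is separated from $x$ by an
invariant function, so it can be removed by shrinking $X'$. We may thus assume that the
$z_i$ are \'etale coordinates, and that $A$ and $F$ are smooth and connected. The weights
of $\CO(A)$ are $\le0$, since this holds in the completed local ring at $x$. The graded
Nakayama lemma then gives
$$\CO(A)=\CO(F)[z^+].$$

Lift $\partial/\partial z_i$ to an element $\partial_i\in\D(X')$ of weight $w_i$, and write
$\partial^+$ for the lifts that correspond to $N^+$. The commutators of the $\partial_i$ are
functions, and functions of positive weight vanish on $A$. Hence the pull-back $\D_A$ of
the TDO is the tensor product of $\D_F$ and the Weyl algebra in $z^+,\partial^+$. Put
$$\Delta=\D(X')\big/\big(I_A\D(X')+\textstyle\sum\partial^+\D(X')\big),\qquad
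\Phi(C)=\Delta\otimes^L_{\D(X')}R\Gamma(X',C).$$
Then $\Phi(C)$ is a complex of $\D_F$-modules, namely the Koszul complex of the operators
$\partial^+$ acting on $C|_A$. This description and Kashiwara's equivalence give two
properties.
\begin{enumerate}
\item[($\Phi$1)] If $A\subset Y$ and $C$ is a $*$-extension, then $\Phi(C)=0$.
\item[($\Phi$2)] If $C|_A$ is supported on a smooth closed subvariety $\Sigma\subset F$,
then $\Phi(C)$ is the direct image of $C|_\Sigma$ to $F$, up to a shift and a twist by a
line bundle.
\end{enumerate}

Let $E$ be a bounded complex of equivariant vector bundles. The complex
$\Phi(\CK(E))=\Delta\otimes E\otimes\Lambda^\bullet\g$ is the direct sum of its weight
components $\Phi_m$, $m\in\Z$. We filter it by the order of differential operators, placing
$\Lambda^p\g$ in degree $p$. This filtration is exhaustive and bounded below. Let $\mu_u$
denote the symbol of $\vec u$, and put
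$$m_0=\chi_x(\gamma)+\Tr(\gamma,N^+).$$

\begin{lemma}\label{weight}
\vi Multiplication by $m_0-m$ on $\Phi_m$ is homotopic to zero.

\vii The complex $\gr\Phi(\CK(E))$ is quasi-isomorphic, compatibly with weights, to the
Koszul complex $B\otimes_{\CO(A)}E|_A\otimes\Lambda^\bullet\g_x$ of the symbols $\mu_u$,
$u\in\g_x$, where
$$B=\CO(T^*F)\otimes\operatorname{Sym}\big((N^+)^*\oplus N^-\oplus N^0/N'\big).$$
\end{lemma}

\begin{proof}
(i) We have $\vec\gamma=h-\sum w_iz_i\partial_i$, where $h$ is an invariant function with
$h(x)=\chi_x(\gamma)$. The relations $[\vec\gamma,\partial_i]=w_i\partial_i$ show that $dh$
vanishes on the fixed locus. In particular,
\begin{equation}\label{const}
\text{the function $y\mapsto\chi_y(\gamma)$ is locally constant on $X^\gamma$.}
\end{equation}
So $h$ is constant on $F$, hence on $A$. Since $z^+\partial^+=\partial^+z^+-1$, we get
$1\cdot\vec\gamma=m_0\cdot1$ in $\Delta$. It follows that the right action of $\gamma$ on
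$\Phi_m$ is the scalar $m_0-m$. Now apply Cartan's formula.

(ii) The ring $\gr\Delta$ is a polynomial ring over $\CO(A)$ in the symbols of all the
$\partial_i$ except $\partial^+$. Let $\mathfrak c$ be a $\gamma$-stable complement to
$\g_x$ in $\g$. The $\mu_u$, for $u$ in a weight basis of $\mathfrak c$, are linear forms in
these symbols. Consider the square matrix of their coefficients at the symbols that
correspond to $\g x$. Its determinant is an invariant function which is nonzero at $x$, so
we may assume it invertible. These $\mu_u$ then form a regular sequence in $\gr\Delta$,
with quotient $B$.
\end{proof}

\subsection{Proof of Theorem \ref{general}}\label{pfgen}
By \S\ref{red}, it suffices to prove (i). Consider the triangle
$C\to\CK(E)\to Rj_*j^*\CK(E)$, and suppose that $C\neq0$. The sum $M$ of the cohomology
sheaves of $C$ is a countably generated, weakly equivariant $\D$-module supported on $Y$.
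So it is the union of a sequence of $G$-stable coherent submodules $M_i$. Choose $S$ and
$x$ as in Lemma \ref{gen}. By part (ii) of that lemma, $C|_x\ne0$. Since $x\in Y$, we have
$C|_x=\CK(E)|_x$. Hence $x$ is integral, by Lemma \ref{elem}(i).

Let $\gamma$ be the cocharacter given by the hypothesis, and form $\Phi$ with $N'=0$. Then
$F=\{x\}$, and $\gamma$ contracts $A$ to $x$. So $A\subset Y$, and
$\Phi(C)=\Phi(\CK(E))$ by ($\Phi$1).

Every irreducible component of $A\cap\supp M_i$ is closed and $\gamma$-stable, so it
contains $x$. By Lemma \ref{gen}(i), we have $T_xA\cap T_xS=0$. Hence
$A\cap\supp M_i\subset\{x\}$, and ($\Phi$2) shows that $\Phi(C)\ne0$.

On the other hand, $E|_A$ is a complex of graded free $\C[z^+]$-modules. It is homotopy
equivalent to a minimal complex, whose generators form the homology of $E|_x$. Let $e$ be
the largest weight in this homology, and let $\g_x^+$ be the positive weight part of
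$\g_x$. The weights of $B$ are $\le0$. So Lemma \ref{weight}(ii) shows that $\gr\Phi_m$,
hence also $\Phi_m$, is acyclic for
$$m>e+\Tr(\gamma,\g_x^+).$$
Since $\g x\cong\g/\g_x$, we have $\eta_x(\gamma)=\Tr(\gamma,N^+)-\Tr(\gamma,\g_x^+)$. Thus
\eqref{dom} says that $m_0$ lies in this range. By Lemma \ref{weight}(i) we get
$\Phi(\CK(E))=0$, a contradiction. \qed

\subsection{Proof of Corollary \ref{asymp}}
Assume (i). The set $Y_1=\{x\in Y\mid\ell_x\ne0\}$ is constructible and contains all
integral points of $Y$. Since $\ell_x$ comes from a character of $G_x$, at each $x\in Y_1$
it is positive on some cocharacter. So $Y_1$ is a countable union of constructible sets
$GZ$, where $\gamma$ is a cocharacter of a fixed maximal torus of $G$, and $Z$ is a
connected component of $X^\gamma$ on which $\ell(\gamma)>0$. As $\C$ is uncountable,
finitely many of these sets cover $Y_1$. On each $Z$, the numbers $\chi(\gamma)$,
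$\ell(\gamma)$, $\eta(\gamma^{\pm1})$ are constant, cf.\ \eqref{const}, and the weights $e$
in \eqref{dom} are bounded. Therefore $\gamma$ is $(E\otimes\LL^{-k})$-dominant for $k\gg0$,
and so is $\gamma^{-1}$ for $k\ll0$, uniformly on $Y_1$. Theorem \ref{general} gives (ii)
and (iii).

Conversely, let $x\in Y$ be integral with $\ell_x=0$. Extend the bundle
$\CF\otimes\det\mathcal N$ from the proof of Lemma \ref{elem}(ii) to an equivariant coherent
sheaf $E$ on the closure of $Gx$. Apply that lemma on an invariant open set in which $Gx$
is closed. It shows that $\CV(E\otimes\LL^{-k})\ne0$ for every $k$. A nonzero complex
supported on $Y$ is neither a $*$-extension nor a $!$-extension, so (ii) and (iii)
fail. \qed

\section{Flat moment maps}

In this section $\mu$ is flat, $Y=s^{-1}(0)$, and $E$ is a vector bundle. We put
$d=\dim X-\dim G$.

\subsection{Three lemmas}
The \emph{modality} of an action is the maximum, over irreducible invariant subvarieties
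$S$, of the codimension in $S$ of a general orbit. The zero fiber of the moment map has
dimension equal to the dimension of the variety plus the modality. So the $G$-action on $X$
has modality $d$.

\begin{lemma}\label{mod}
For any cocharacter $\gamma$, the $G^\gamma$-action on $X^\gamma$ has modality at most $d$.
\end{lemma}

\begin{proof}
For $y\in X^\gamma$, the tangent space to $(Gy)^\gamma$ at $y$ is $\g^\gamma y$. So each
$G$-orbit meets $X^\gamma$ in finitely many $G^\gamma$-orbits. Let $Z\subset X^\gamma$ be
irreducible and $G^\gamma$-stable. By Rosenlicht's theorem, some dense invariant open subset
of $\overline{GZ}$ has a geometric quotient, of dimension at most $d$. This subset meets
$Z$, and the fibers of the quotient map meet $Z$ in finite unions of $G^\gamma$-orbits.
\end{proof}

\begin{lemma}\label{pure}
A submodule of $\CV(E)$ has defect $d$ at every point of its support.
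\end{lemma}

\begin{proof}
The module $\CV(E)$ has a locally free resolution of length $\dim G$. So, on any open set,
it has no nonzero submodule with characteristic variety of codimension greater than
$\dim G$, see \cite[\S2.4]{Ka}. It remains to note that $\mu^{-1}(0)$ has codimension
$\dim G$.
\end{proof}

\begin{lemma}\label{gysin}
Let $W$ be a right $\g$-module, and let $0\ne\gamma\in\g$ act semisimply on $\g$ and on
$W$. If $H_i(\g,W)=0$ for $i\ne p,p+1$, then $H_p(\g,W)\cong H_{p+1}(\g,W)$. The
isomorphism commutes with all $\g$-endomorphisms of $W$.
\end{lemma}

\begin{proof}
The homology $H_i=H_i(\g,W)$ is computed by the $\gamma$-invariant part of the
Chevalley--Eilenberg complex. On this part, the operator $\gamma\wedge$ anticommutes with
the differential. Its image is isomorphic to its cokernel shifted by one degree, and the
cokernel computes the relative homology $H_i'=H_i(\g,\C\gamma;W)$. We get an exact sequence
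$$\cdots\to H'_{i-1}\to H_i\to H'_i\to H'_{i-2}\to H_{i-1}\to\cdots.$$
If $H'=0$, then $H=0$. Otherwise, let $a\le b$ be the lowest and the highest degree in
which $H'\neq0$. Then $H_a\cong H'_a$ and $H_{b+1}\cong H'_b$. This forces $a=b=p$.
\end{proof}

\subsection{The generic twist}\label{generic}
Let $t$ be an indeterminate, and let $\D_t$ be the twist of $\D$ by $\LL^t$, a sheaf of
$\C[t]$-algebras. A local generator $\sigma$ of $\LL$ identifies $\D_t$ with $\D[t]$. Under
this identification, $u\in\g$ maps to $\vec u+t\lambda_u$, where $u\sigma=\lambda_u\sigma$.

Let $\CM_k$ be the module $\CV(E\otimes\LL^k)$ formed with $\D_t$, and put $\CM=\CM_0$. Since
$\mu$ is flat, the Chevalley--Eilenberg complex is a resolution of $\CM$, and it remains a
resolution after any specialization of $t$. So $\CM$ has no $\C[t]$-torsion, and
$\CM/t\CM=\CV(E)$. The section $s$ gives maps $\CM_0\to\CM_1\to\cdots$, whose direct limit
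is $j_*j^*\CM$. Locally, $\CM_k$ is obtained from $\CM$ by the substitution $t\mapsto t-k$.

Let $\KK$ be the algebraic closure of $\C(t)$. As a field it is isomorphic to $\C$, so all
preceding results hold over $\KK$.

\begin{proposition}\label{clean}
If \eqref{torus} holds, then $\CM_\KK=\KK\otimes_{\C[t]}\CM$ is a $*$-extension.
\end{proposition}

\begin{proof}
Condition \eqref{torus} persists over $\KK$. Indeed, the points $x\in Y$ such that $\g_x$
consists of nilpotent elements and $\chi_x=0$ form a constructible set defined over $\C$,
and this set is empty. The twist by $\LL^t$ does not change $\chi_x$ when $G_x^\circ$ is
unipotent.

Let $K$ and $K'$ be the kernel and the cokernel of $\CM_\KK\to j_*j^*\CM_\KK$. Let $I_k$ be
the image of $(\CM_k)_\KK$ in $j_*j^*\CM_\KK$. Locally, $I_k$ is obtained from $I_0$ by the
substitution $t\mapsto t-k$. So the two modules have the same multiplicity along each
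component of $\mu^{-1}(0)$. Hence $K'$ is the union of the coherent modules $I_k/I_0$, which
have defect less than $d$. By Lemma \ref{pure}, $K$ has defect $d$ at each point of its
support.

Suppose that $K\oplus K'\neq0$, and choose $S$ and $x$ for this module as in Lemma
\ref{gen}. Since $x\in Y$, the homology of $\CM_\KK|_x$ consists of the homology of $K|_x$
and that of $K'|_x$, placed in two adjacent degrees. It is nonzero, so $x$ is integral. By
\eqref{torus}, $G_x$ has a nontrivial cocharacter $\gamma$. By Lemma \ref{gen}(i), there is
a smooth connected $\Sigma\subset S^\gamma$ through $x$ with $T_xS=\g x\oplus T_x\Sigma$.

The stalk of $\CM_\KK|_\Sigma$ at $x$ is the Chevalley--Eilenberg complex of
$W=\CO_{\Sigma,x}\otimes_\CO\D_t\otimes_\CO E$. By \eqref{const}, $\gamma$ acts by a scalar on
each weight component of $W$. By Lemma \ref{gen}(iii), the homology consists of the
restrictions of $K$ and of $K'$ to $\Sigma$, in two adjacent degrees. Lemma \ref{gysin} shows
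that these restrictions have isomorphic stalks at $x$, as $\D_\Sigma$-modules. They are not
both zero, so both are nonzero. But the first is finitely generated of defect $d$, while the
second is a union of modules of smaller defect. This is a contradiction.
\end{proof}

Assume \eqref{torus}. Since $\CM$ is torsion free, the proposition shows that
$\CM\to j_*j^*\CM$ is injective, and that the coherent module $\CM_1/\CM_0$ is killed by a
nonzero polynomial $b(t)$. Then $b(t-k)$ kills $\CM_{k+1}/\CM_k$. Hence the localization at
$t=0$,
$$Q=(j_*j^*\CM/\CM)\otimes_{\C[t]}\C[t]_{(t)},$$
is killed by a power of $t$. The snake lemma gives an exact sequence
$$0\to\ker(t|_Q)\to\CV(E)\to j_*j^*\CV(E)\to Q/tQ\to0.$$
We conclude that
\begin{equation}\label{Q}
\text{$\CV(E)$ is a $*$-extension if and only if $Q=0$.}
\end{equation}

\subsection{An index computation}
We continue to assume \eqref{torus}. Let $x\in Y$ be integral, and let $\gamma$ be a
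cocharacter of $G_x$ with $\ell_x(\gamma)<0$. Put $\fu=\ker\ell_x$, so that
$\g_x=\C\gamma\oplus\fu$. Form $\Phi$ with $N'=N^0$. Shrink $X'$ so that $E$ and $\LL$ have
homogeneous bases and the map $G^\gamma\times F\to X^\gamma$ is smooth. The basis of $\LL$
makes $Q$ a $\D$-module on $X'$. Put
$$r=\Res_{q=0}R_{x,\gamma^{-1}}.$$

\begin{proposition}\label{index}
The homology of $\Phi(Q)$ is coherent over $\D_F$. Furthermore:

\vi If $\fu^\gamma=0$ and $\Phi(Q)=0$, then $r=0$.

\vii Suppose that $\Phi(Q)$ has exactly one nonzero homology module, and that this module has
defect $d$ at $x$. Then $r\ne0$, $\dim\fu^\gamma=\dim F-d$, and the support of the module is
all of $F$.
\end{proposition}

\begin{proof}
The weights of $\Gamma(A,\LL)$ are at most $\ell_x(\gamma)<0$. So $s|_A=0$, that is,
$A\subset Y$. By ($\Phi$1), $\Phi(Q)$ is, up to a shift, the localization at $t=0$ of
$$\Phi(\CM)=\Delta[t]\otimes E\otimes\Lambda^\bullet\g .$$
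As in Lemma \ref{weight}(i), the homology of the weight $m$ component of this complex is
killed by $m_0-m+t\,\ell_x(\gamma)$. So the localization has the same homology as the
component $\Psi$ of weight $m_0$.

Filter $\Psi$ by order, giving $t$ degree one. The symbol $\mu_\gamma$ vanishes in
$\gr\Delta$, so $\gamma$ contributes the equation $\ell_x(\gamma)t=0$ to the Koszul complex.
We eliminate $t$ and argue as in Lemma \ref{weight}(ii). We find that $\gr\Psi$ is
quasi-isomorphic to the weight $m_0$ part of $B\otimes E_x\otimes\Lambda^\bullet\fu$. The
ring $B$ is now generated over $B_0=\CO(T^*F)$ by variables of negative weight. Write
$\fu=\fu^\gamma\oplus\fu'$, where $\fu'$ has nonzero weights. Then
\begin{equation}\label{gr}
\gr\Psi\simeq(B_0\otimes\Lambda^\bullet\fu^\gamma)\otimes_{B_0}P,\qquad
P=(B\otimes E_x\otimes\Lambda^\bullet\fu')_{m_0},
\end{equation}
and $P$ is a finite complex of free $B_0$-modules of finite rank.

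The alternating sum of these ranks is the coefficient of $q^{m_0}$ in the expansion at
$q=\infty$ of
$$\Tr(\gamma(q),E_x)\,
\frac{\det(1-\gamma(q),\fu')}{\det(1-\gamma(q)^{-1},N^+)\,\det(1-\gamma(q),N^-)} .$$
Recall that $m_0=\chi_x(\gamma)+\Tr(\gamma,N^+)$, and that the factors coming from
$\g x\cong\g/\g_x$ cancel in \eqref{form}. So this coefficient equals
$\pm\Res_{q=\infty}R_{x,\gamma}=\pm r$.

Consider the spectral sequence of the filtered complex $\Psi$. Its first term is the
homology of \eqref{gr}, which is finitely generated over $B_0$, and its differentials are
$B_0$-linear. So it degenerates after finitely many steps, and the homology of $\Psi$ is
coherent, with a good filtration. The alternating sum of the generic ranks over $B_0$ is the
same on all pages. If $\fu^\gamma=0$, it equals $\pm r$. This proves (i).

The homology of \eqref{gr} is supported on the set $Z\subset T^*F$ where the $\mu_u$,
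$u\in\fu^\gamma$, vanish. By the construction of $B$, the set $Z$ is the part lying over $F$
of the zero fiber of the moment map $T^*X^\gamma\to(\g^\gamma)^*$. By Lemma \ref{mod} and the
smoothness of $G^\gamma\times F\to X^\gamma$, we have $\dim Z\le\dim F+d$. Hence the
alternating sum of the support cycles in dimension $\dim F+d$ is also the same on all
pages. It equals $\pm r\,\Xi$, where $\Xi$ is the corresponding sum for the Koszul complex
$B_0\otimes\Lambda^\bullet\fu^\gamma$.

Under the hypothesis of (ii), the cycle $\pm r\,\Xi$ is therefore the top-dimensional part of
the characteristic cycle of the unique homology module. So $r\ne0$ and $\Xi\ne0$. In a local
ring, a Koszul complex with homology of finite length has Euler characteristic zero if the
number of equations exceeds the dimension \cite[Theorem 4.7.6]{BH}. Thus $\Xi\neq0$ forces
$\dim\fu^\gamma=\dim F-d$. Then $Z$ is a complete intersection and $\Xi$ is its fundamental
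cycle. Since $Z$ contains the zero section, the homology module is supported on all of $F$.
\end{proof}

\subsection{Proof of Theorem \ref{exact}}
Suppose first that \eqref{torus} fails at $x$. Then $\chi_x$ and $\Tr(-,\mathcal N_x)$
vanish, and the unipotent group $G_x^\circ$ has nonzero coinvariants in $E_x$. Apply Lemma
\ref{elem}(ii) on an invariant open set in which $Gx$ is closed. By \eqref{hom}, $\CV(E)$ is
not a $!$-extension. The same argument applies to $(\D^\op,E')$, so $\CV(E)$ is not a
$*$-extension either.

Now assume \eqref{torus}. By \eqref{Q}, part (i) amounts to the claim that $Q=0$ if and only
if $\Res_{q=0}R_x=0$ at all critical points. If $Q=0$, these residues vanish by Proposition
\ref{index}(i).

Suppose that $Q\ne0$. The kernels of the powers of $t$ form a finite filtration of $Q$, whose
graded pieces are $G$-stable submodules of $\CV(E)$. Choose $S$ and $x$ as in Lemma \ref{gen}
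for the sum of these pieces. Then $Q|_x$ is nonzero and is concentrated in one degree. Up to
a shift, it is the Chevalley--Eilenberg complex of
$$W=(\D_t/\mathfrak m_x\D_t)\otimes E\otimes_{\C[t]}\C[t]_{(t)}.$$
The cone of $t$ on the latter complex is $\CK(E)|_x$. It is nonzero, because $t$ is nilpotent
on the homology. So $x$ is integral, and by \eqref{torus} the group $G_x$ has an injective
cocharacter $\gamma$. If $\ell_x(\gamma)=0$, then $\gamma$ acts semisimply on $W$, which
contradicts Lemma \ref{gysin}. We may thus assume that $\ell_x(\gamma)<0$.

Form $\Phi$ with $N'=N^0$. At $x$, the subvariety $F$ is transverse to $S^\gamma$ inside
$X^\gamma$. So $\Sigma=F\cap S^\gamma$ is smooth at $x$, and Lemma \ref{gen}(i) gives
$$T_xS=\g x\oplus T_x\Sigma,\qquad T_xA\cap T_xS=T_x\Sigma .$$
After shrinking $X'$, we therefore have $A\cap\supp Q=\Sigma$. We now apply ($\Phi$2), Lemma
\ref{gen}(iii) and Lemma \ref{pure}. After further shrinking, $\Phi(Q)$ has a single nonzero
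homology module, which is supported on $\Sigma$ and has defect $d$ at $x$. Proposition
\ref{index}(ii) gives
$$r\ne0,\qquad F=\Sigma,\qquad\dim\fu^\gamma=\dim\Sigma-d.$$
But $\dim\Sigma=\dim S-\dim Gx\le d$, since the modality is $d$. Hence $\fu^\gamma=0$. Thus
$x$ is critical, with cocharacter $\gamma^{-1}$, and $\Res_{q=0}R_x=r\ne0$. This proves (i),
and (ii) follows by \S\ref{red}.

It remains to prove (iii). If $G_x^\circ$ is unipotent then $\ell_x=0$, which gives one
implication. For the other, assume \eqref{torus}, and suppose that $x\in Y$ is integral with
$\ell_x=0$. Replace $X$ by an invariant quasi-projective open set in which $Gx$ is closed.
Choose an equivariant vector bundle $E$ that maps onto the sheaf $\CF\otimes\det\mathcal N$
from the proof of Lemma \ref{elem}(ii). The twist by $\LL^t$ does not change $\chi_x$, so
that lemma shows that $\CM_\KK$ has a nonzero quotient supported on $Y$. But Proposition
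\ref{clean}, applied to $(\D^\op,E')$ with $-t$ in place of $t$, says that $\CM_\KK$ is a
$!$-extension. This contradicts \eqref{hom}. \qed

\section{Spherical varieties and triples of flags}

\subsection{Spherical varieties}
A spherical variety of a nonabelian reductive group has dimension less than $\dim G$, so
\cite[Theorem 2.3.1]{FG} does not apply to the $G$-action on it. Its conclusion nevertheless
always holds.

\begin{corollary}
Let $G$ be reductive, let $X$ be a smooth spherical $G$-variety, and let $Y$ be a $G$-stable
hypersurface. For any Harish-Chandra pair, $\D_k/\D_k\g$ is a $*$-extension for $k\ll0$ and a
$!$-extension for $k\gg0$.
\end{corollary}

\begin{proof}
There are finitely many orbits. So, by Corollary \ref{asymp} and \S\ref{setup}, it suffices
to show that $\ell_x\ne0$ for all $x\in Y$. If $\ell_x=0$, then some power $\LL^m$, $m>0$,
has a nonzero invariant section over $Gx$. We use the following fact \cite[\S1]{Kn}: for a
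reductive group acting on a normal variety, any Borel eigenfunction on an orbit extends to a
Borel eigenfunction on an open set that meets the orbit. Apply it to $G\times\C^\times$
acting on the complement of the zero section in $\LL^{-1}$. We obtain a Borel invariant
rational section of $\LL^m$ which is regular and nonzero at a general point of $Gx$. Since
$X$ has a dense Borel orbit, this section is a multiple of $s^m$. But $s$ vanishes on $Gx$,
a contradiction.
\end{proof}

\subsection{The triple flag variety}
Let $G=SL_n$, $n\ge2$, act diagonally on $X=\CB\times\CB\times\PP^{n-1}$, and let $U$ be the
open orbit. We write a weight as $\lambda=(\lambda_1,\ldots,\lambda_n)\in\C^n$, with
$\sum\lambda_i=0$. For integral $\lambda$, the fiber of $\CO(\lambda)$ at a flag $V_\bullet$
is $\bigotimes(V_i/V_{i-1})^{-\lambda_i}$, so dominant weights give bundles with sections.

For weights $\lambda,\nu$ and $c\in\C$, let $\D$ be the TDO associated with
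$\CO(\lambda)\boxtimes\CO(\nu)\boxtimes\CO(c)$, and put $\CV^{\lambda,\nu,c}=\D/\D\g$. For
$1\le a,b\le n$ define
$$m_{ab}=\frac cn-\lambda_a-\nu_b+a+b-n,\qquad
h_{ab}=\begin{cases}m_{ab}&\text{if }a+b>n,\\1-m_{ab}&\text{if }a+b\le n.\end{cases}$$

\begin{theorem}\label{triple}
\vi $\CV^{\lambda,\nu,c}\cong j_*j^*\CV^{\lambda,\nu,c}$ if and only if no $h_{ab}$ lies in
$\Z_{>0}$.

\vii $\CV^{\lambda,\nu,c}\cong j_!j^*\CV^{\lambda,\nu,c}$ if and only if no $h_{ab}$ lies in
$\Z_{\le0}$.
\end{theorem}

\begin{proof}
The center acts trivially on $X$ and on $\D$, so we may replace $G$ by $PGL_n$. There are
finitely many orbits and $\mu$ is flat \cite[Proposition 3.3.1]{FG}. The set $Y$ is the zero
locus of the determinant of $\g\otimes\CO_X\to T_X$, so we may take $\LL=\det T_X$. By a
result of Travkin, every point of $Y$ is fixed by a nontrivial cocharacter, see
\cite[Lemma 5.5.3]{FG}. Hence \eqref{torus} holds.

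Let $x=(V_\bullet,V'_\bullet,l)$, and let $\g_x^\gamma=\C\gamma$. Each eigenspace of $\gamma$
in $\C^n$ can be dilated without moving $x$, so there are exactly two eigenspaces. One of
them contains $l$. The two flags induced on the other one, $L$, are fixed by a maximal torus
of $GL(L)$. Hence $L$ is a line. Up to inversion, $\gamma(q)$ multiplies $L$ by $q$ and fixes
the other eigenspace. Let $L$ occur in the $a$-th step of $V_\bullet$ and in the $b$-th step
of $V'_\bullet$.

Conversely, every pair $(a,b)$ occurs. Indeed, the corresponding component of $X^\gamma$ is
the triple flag variety of $G^\gamma/\gamma(\C^\times)=PGL_{n-1}$, and at a point of its open
orbit one has $\g_x^\gamma=\C\gamma$.

The weights $1$ and $-1$ both have multiplicity $n-1$ in $\g$. In $T_xX$ they have
multiplicities $a+b-1$ and $2n-a-b$, respectively. There are no other nonzero weights. Put
$p=a+b-n$. Then
$$\ell_x(\gamma)=2p-1,\qquad\chi_x(\gamma)=\frac cn-\lambda_a-\nu_b=m_{ab}-p.$$
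The group $G_x^\circ$ has rank one and a nontrivial character, so it is the semidirect product
of $\gamma(\C^\times)$ and a unipotent group. The latter has only nonzero weights, so
$\chi_x$ vanishes on its Lie algebra. Hence $x$ is integral exactly when $m_{ab}\in\Z$. In
that case
$$R_{x,\gamma}=q^{p-m_{ab}}(1-q)^{-p}(1-q^{-1})^{p-1}\frac{dq}q
=\pm\frac{q^{1-m_{ab}}}{1-q}\,\frac{dq}q .$$
The form $R_x$ is defined by $\gamma$ if $p>0$, and by $\gamma^{-1}$ if $p\le0$. In both
cases,
$$R_x=\pm\frac{q^{1-h_{ab}}}{1-q}\,\frac{dq}q .$$
Its residue at $0$ is nonzero exactly when $h_{ab}>0$, and its residue at $\infty$ is nonzero
exactly when $h_{ab}\le0$. Now apply Theorem \ref{exact}.
\end{proof}

\subsection{The mirabolic case}
Let $\rho$ be the half-sum of the positive roots, and put
$\lambda^\dag=(-\lambda_n,\ldots,-\lambda_1)$. For $\nu=\lambda^\dag$ we have
$$m_{a,\,n+1-b}=\frac cn+1-(\lambda+\rho)_a+(\lambda+\rho)_b.$$
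So Theorem \ref{triple}(ii) takes the following form.

\begin{corollary}\label{mir}
One has $\CV^{\lambda,\lambda^\dag,c}\cong j_!j^*\CV^{\lambda,\lambda^\dag,c}$ if and only if
none of the numbers
$$\frac cn+1,\qquad\langle\lambda+\rho,\alpha^\vee\rangle+\frac cn+1,\qquad
\langle\lambda+\rho,\alpha^\vee\rangle-\frac cn\qquad(\alpha\text{ a positive root})$$
is a nonpositive integer.\qed
\end{corollary}

In particular, for fixed $\lambda$ the isomorphism fails for some $c$ with arbitrarily large
real part.

\begin{remark}
Let $\lambda$ be dominant and regular, and let $c\ne-1,\ldots,1-n$. By
\cite[Corollary 5.3.3 and Proposition 5.4.1]{FG}, the mirabolic Harish-Chandra $\D$-module
$\mathcal G^{\theta,c}$ is obtained by applying the character functor $\mathsf{CH}$ to
$\CV^{\lambda,\lambda^\dag,c}$, viewed as a monodromic module on the horocycle space. Hence
the isomorphism $\mathcal G^{\theta,c}\cong\mathsf{CH}(j_!\LL^{\lambda,c})$ of
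\cite[Theorem 5.1.2]{FG}, where $\LL^{\lambda,c}=j^*\CV^{\lambda,\lambda^\dag,c}$, holds under
the conditions of Corollary \ref{mir}. We have not proved that these conditions remain
necessary after $\mathsf{CH}$ is applied.
\end{remark}

\end{document}
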